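\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Herm}{\mathcal{H}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[subsubsection]{Question}

\title{Self-concordance of spectral functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that if $f$ is a permutation invariant self-concordant barrier with parameter $\vartheta$, then $X\mapsto 11f(\lambda(X))$ is a self-concordant barrier with parameter $11\vartheta$ on Hermitian matrices of any size. The factor cannot be taken below $2$, and $2$ suffices for $2\times2$ matrices. This answers a question of Tun\c{c}el, and gives convex spectral sets of $n\times n$ matrices barriers with parameter $O(n)$.
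\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a non-empty open convex subset of a finite-dimensional real vector space. A convex function $f\in C^3(\Omega)$ is \emph{self-concordant} if it tends to infinity at every boundary point of $\Omega$ and
\begin{align}\label{sc}
|D^3f(z)[h,h,h]|\le 2\left(D^2f(z)[h,h]\right)^{3/2}
\end{align}
for all $z$ and $h$. It is a \emph{$\vartheta$-barrier} if moreover $(Df(z)[h])^2\le\vartheta D^2f(z)[h,h]$. With a $\vartheta$-barrier, interior-point methods minimize linear functions over $\Omega$ to accuracy $\varepsilon$ in $O(\sqrt{\vartheta}\log(1/\varepsilon))$ Newton steps \cite{NN}.

Call a subset of $\R^n\times\R^\ell$, or a function on it, \emph{symmetric} if it is invariant under permutations of the first $n$ coordinates. The last $\ell\geq0$ coordinates are there to accommodate epigraphs. Let $\Herm_n$ be the space of Hermitian $n\times n$ matrices, and $\lambda(X)$ the vector of eigenvalues of $X$ in decreasing order. A symmetric $f:\Omega\to\R$ defines the \emph{spectral function}
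\begin{align*}
f^\lambda(X,u)=f(\lambda(X),u)\quad\text{on}\quad\Omega^\lambda=\{(X,u)\in\Herm_n\times\R^\ell:(\lambda(X),u)\in\Omega\}.
\end{align*}

We show that self-concordance passes from $f$ to $f^\lambda$, up to an absolute constant.

\begin{theorem}\label{main}
If $f$ is symmetric and self-concordant, then $11f^\lambda$ is self-concordant. If $f$ is also a $\vartheta$-barrier, then $11f^\lambda$ is an $11\vartheta$-barrier. When $n=2$, the number $11$ can be replaced by $2$.
\end{theorem}

The same then holds on the subspace of real symmetric matrices. So a symmetric barrier for a set of vectors gives a barrier for the corresponding set of matrices, at the cost of an eigendecomposition per step and a constant factor in the number of steps. The universal barrier gives the following consequence.

\begin{corollary}\label{sets}
If $\Omega\subset\R^n\times\R^\ell$ is symmetric, open and convex, and contains no line, then $\Omega^\lambda$ has an $11(n+\ell)$-barrier.
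\end{corollary}

The order is optimal, since the positive definite cone has no barrier with parameter below $n$ \cite{NN}. The general constructions, namely the universal barrier of $\Omega^\lambda$ itself \cite{NN,LY} and the semidefinite lifts of \cite[Chapter 4]{BTN}, give bounds of order $n^2$.

Many properties are known to pass from $f$ to $f^\lambda$, among them convexity \cite{Davis} and differentiability of each order \cite{Sylvester,LS,Sendov}. A question attributed to Tun\c{c}el (see \cite{SendovThesis,PS}) asks whether being a self-concordant barrier is one of them, and if not, how the constants change. Pe\~na and Sendov \cite{PS} treated real $2\times2$ matrices, with a loss in the constants. For larger matrices there are results on particular families, such as hyperbolic barriers \cite{Guler,BGLS} and barriers built from operator monotone or operator convex functions \cite{FT,CKV,FS}. We know of no earlier result for general $f$ when $n\geq3$.

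Some loss is unavoidable, so the strict form of the question has a negative answer.

\begin{theorem}\label{negative}
Let $n\geq2$ and $0<c<2$. There is a smooth symmetric barrier $f$ on a Euclidean ball in $\R^n$ such that $cf^\lambda$ is not self-concordant, even on real symmetric matrices. With $\ell=1$, there is such an example which is logarithmically homogeneous.
\end{theorem}

Thus the constant in Theorem \ref{main} is sharp for $n=2$. We do not determine the best constant for $n\geq3$.

Our method comes from Hein\"avaara's work on planes in Schatten-$3$ \cite{H1}. He showed that non-negativity of the fourth derivative of $\phi$, or of the third if $B\geq0$, is inherited by $t\mapsto\tr\phi(A+tB)$; see \cite{H2} for all orders. The idea is to expand the derivative along a line in the eigenbasis of $A$, as a sum over index cycles weighted by divided differences, and to control the cycles in groups using only commutative information. We do this for the third derivative of $f^\lambda$. Here the size of the divided differences matters, and not only their sign. It is controlled by the next theorem, which we have not seen elsewhere. For $x,y,z\in\Omega$ put
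\begin{align*}
m(x,y)&=\langle\nabla f(x)-\nabla f(y),x-y\rangle,\\
\omega(x,y,z)&=\langle\nabla f(x)-\nabla f(y),x-z\rangle-\langle\nabla f(x)-\nabla f(z),x-y\rangle.
\end{align*}

\begin{theorem}\label{three}
Let $f\in C^3(\Omega)$ be convex and tend to infinity at every boundary point of $\Omega\subset\R^d$. Then $f$ is self-concordant if and only if
\begin{align}\label{threeineq}
\omega(x,y,z)^2\le m(x,y)\,m(y,z)\,m(z,x)\qquad\text{for all }x,y,z\in\Omega.
\end{align}
\end{theorem}

For $f=-\log$ on $(0,\infty)$, inequality (\ref{threeineq}) is an identity. Its one-dimensional case shows that trace functions suffer no loss at all.

\begin{theorem}\label{trace}
If $\phi$ is self-concordant on an interval $I$, then $X\mapsto\tr\phi(X)$ is self-concordant on the Hermitian matrices with spectrum in $I$.
\end{theorem}

The theorems above are proved in section \ref{proofs}. In section \ref{discussion} we extend Theorems \ref{main} and \ref{trace} to hyperbolic polynomials and obtain barriers for all unitarily invariant norms.

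\section{Proofs of the main results}\label{proofs}

\subsection{Preliminaries}

Write $\|h\|_z^2=D^2f(z)[h,h]$. We use the following standard facts from \cite{NN}. If $f$ is self-concordant, then
\begin{align}\label{polar}
|D^3f(z)[h_1,h_2,h_3]|\le2\|h_1\|_z\|h_2\|_z\|h_3\|_z.
\end{align}
For $c>0$, the function $cf$ satisfies (\ref{sc}) exactly when $|D^3f(z)[h,h,h]|\le2\sqrt c\,\|h\|_z^3$. Self-concordant functions and $\vartheta$-barriers remain so when restricted to affine subspaces. A self-concordant function on a cone which is logarithmically homogeneous, meaning that $f(tz)=f(z)-\nu\log t$ for $t>0$, is a $\nu$-barrier.

Now let $\Omega\subset\R^n\times\R^\ell$ be symmetric, open and convex, and let $f\in C^3(\Omega)$ be symmetric, but not necessarily convex. Write $z=(x,u)$ and $f_i=\partial f/\partial x_i$. When the $x_i$ are distinct, define for distinct $i,j,k$
\begin{align*}
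a_{ij}(z)=\frac{f_i(z)-f_j(z)}{x_i-x_j},\qquad c_{ijk}(z)=\frac{a_{ij}(z)-a_{jk}(z)}{x_i-x_k}.
\end{align*}
These are the divided differences of the data $(x_i,f_i(z))$, so they are symmetric in their indices. Let $\tau_{ij}$ exchange $x_i$ and $x_j$, and put $e_{ij}=e_i-e_j$. The symmetry of $f$ gives
\begin{align}\label{reflect}
z-\tau_{ij}z=(x_i-x_j)e_{ij},\qquad\nabla f(z)-\nabla f(\tau_{ij}z)=a_{ij}(z)(x_i-x_j)e_{ij}.
\end{align}

The next lemma is essentially known \cite{Sylvester,LS,Sendov}; for trace functions it reduces to the expansion used in \cite{H1}. We include the proof.

\begin{lemma}\label{derivatives}
The set $\Omega^\lambda$ is open and convex, and $F=f^\lambda$ is $C^3$. Suppose that $z=(x,u)\in\Omega$ and that the $x_i$ are distinct. Let $Z=(\diag(x),u)$, $W=(H,v)\in\Herm_n\times\R^\ell$ and $h=(H_{11},\ldots,H_{nn},v)$. Then $DF(Z)[W]=Df(z)[h]$ and
\begin{align}
D^2F(Z)[W,W]&=D^2f(z)[h,h]+\sum_{i\ne j}a_{ij}|H_{ij}|^2,\label{second}\\
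D^3F(Z)[W,W,W]&=D^3f(z)[h,h,h]+3\sum_{i\ne j}(\partial_ha_{ij})|H_{ij}|^2\label{third}\\
&\qquad+2\sum_{i,j,k\ \mathrm{distinct}}c_{ijk}H_{ij}H_{jk}H_{ki}.\nonumber
\end{align}
\end{lemma}

\begin{proof}
Openness follows from the continuity of $\lambda$. For $t\in[0,1]$, the vector $\lambda(tX+(1-t)Y)$ is a convex combination of permutations of $t\lambda(X)+(1-t)\lambda(Y)$ \cite[Chapters II and III]{Bhatia}. This gives convexity.

The eigenvalues of $\diag(x)+tH$ are analytic near $t=0$. By the usual perturbation series \cite[Chapter II]{Kato}, they equal $x_i+tH_{ii}+t^2\alpha_i+t^3\beta_i+O(t^4)$, where
\begin{align*}
\alpha_i&=\sum_{j\ne i}\frac{|H_{ij}|^2}{x_i-x_j},\\
\beta_i&=\sum_{\substack{j,k\ne i\\ j\ne k}}\frac{H_{ij}H_{jk}H_{ki}}{(x_i-x_j)(x_i-x_k)}-\sum_{j\ne i}\frac{(H_{ii}-H_{jj})|H_{ij}|^2}{(x_i-x_j)^2}.
\end{align*}
Hence the Taylor coefficients of $F(Z+tW)$ of orders one, two and three are
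\begin{gather*}
Df[h],\qquad\tfrac12D^2f[h,h]+\sum_if_i\alpha_i,\\
\tfrac16D^3f[h,h,h]+\sum_i(\partial_hf_i)\alpha_i+\sum_if_i\beta_i.
\end{gather*}
Symmetrize the double sums in $i,j$, and the triple sum cyclically. Since $c_{ijk}$ is the cyclic sum of $f_i/((x_i-x_j)(x_i-x_k))$, this gives the stated formulas for the derivatives along the line.

It remains to prove that $F$ is $C^3$. Let $K\subset\Omega$ be compact, convex and symmetric. By (\ref{reflect}),
\begin{align*}
a_{ij}(z)=\frac12\int_0^1D^2f\big((1-t)z+t\tau_{ij}z\big)[e_{ij},e_{ij}]\,dt.
\end{align*}
So $a_{ij}$ extends to a $C^1$ function, and $|a_{ij}|+|\nabla a_{ij}|\le C\|f\|_{C^3(K)}$ on $K$. Since $a_{jk}(z)=a_{ij}(\tau_{ik}z)$, also $|c_{ijk}|\le C\|f\|_{C^3(K)}$ on $K$.

If $f$ is a symmetric polynomial, then $F$ is a polynomial. Unitary invariance and the density of matrices with simple spectrum then give
\begin{align}\label{apriori}
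|D^rF(X,u)[W,\ldots,W]|\le C\|f\|_{C^3(K)}|W|^r\qquad(0\le r\le3)
\end{align}
whenever $(\lambda(X),u)$ is interior to $K$. Here $C$ depends only on $n$ and $\ell$. For general $f$, approximate $f$ in $C^3(K)$ by symmetric polynomials. By (\ref{apriori}) and polarization, their spectral functions converge in $C^3$ on the set of such $(X,u)$. These open sets cover $\Omega^\lambda$ as $K$ varies.
\end{proof}

\subsection{Proof of Theorem \ref{three}}

Suppose first that (\ref{threeineq}) holds, and take $y=x+th$ and $z=x-th$. As $t\to0$, the left side is $t^6(D^3f(x)[h,h,h])^2+o(t^6)$ and the right side is $4t^6\|h\|_x^6+o(t^6)$. This gives (\ref{sc}).

For the converse, let $f$ be self-concordant. We will maximize the ratio of the two sides of (\ref{threeineq}) and compare it, at the maximum, with a two-point quantity. This is modelled on the treatment of the global curvature of curves by Gonzalez and Maddocks \cite{GM}.

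\begin{lemma}\label{regular}
It suffices to prove (\ref{threeineq}) when $\Omega=\R^d$ and the Hessian of $f$ lies between two fixed positive multiples of the identity.
\end{lemma}

\begin{proof}
For $\varepsilon>0$ put
\begin{align*}
f_\varepsilon(y)=\min_{x\in\Omega}\Big(f(x)+\frac{|y-x|^2}{2\varepsilon}\Big)+\frac\varepsilon2|y|^2.
\end{align*}
As $f$ is convex and blows up at the boundary, the minimum is attained at the unique $x\in\Omega$ with $y=x+\varepsilon\nabla f(x)$. The map $x\mapsto y$ is a $C^2$ diffeomorphism of $\Omega$ onto $\R^d$, and $\nabla f_\varepsilon(y)=\nabla f(x)+\varepsilon y$. With $A=\nabla^2f(x)$ we get
\begin{align*}
\nabla^2f_\varepsilon(y)=A(I+\varepsilon A)^{-1}+\varepsilon I,
\end{align*}
which lies between $\varepsilon I$ and $(\varepsilon+\varepsilon^{-1})I$. If $h=(I+\varepsilon A)k$, then
\begin{align*}
D^2f_\varepsilon(y)[h,h]\geq D^2f(x)[k,k],\qquad D^3f_\varepsilon(y)[h,h,h]=D^3f(x)[k,k,k].
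\end{align*}
Thus $f_\varepsilon$ is self-concordant. For fixed $x$, the pair $(y,\nabla f_\varepsilon(y))$ tends to $(x,\nabla f(x))$ as $\varepsilon\to0$. So (\ref{threeineq}) for all the $f_\varepsilon$ implies it for $f$.
\end{proof}

Assume from now on that $f$ is as in Lemma \ref{regular}. Then $m(x,y)$ is comparable to $|x-y|^2$. In the rest of this subsection, dots and norms $\|\cdot\|$ refer to the inner product $a\cdot b=D^2f(x)[a,b]$ at the variable point $x$. For a fixed point $y$, define
\begin{gather*}
v=x-y,\qquad w=\nabla^2f(x)^{-1}(\nabla f(x)-\nabla f(y)),\\
P=\frac{w+v}2,\qquad Q=\frac{w-v}2.
\end{gather*}
Then $m(x,y)=v\cdot w=\|P\|^2-\|Q\|^2$. Differentiation in $x$ in a direction $e$ gives
\begin{align}\label{dm}
\partial_em(x,y)=2P\cdot e.
\end{align}

\begin{lemma}\label{two}
We have $2\|Q\|\le m(x,y)$.
\end{lemma}

\begin{proof}
Write $m=m(x,y)$ and $T=D^3f(x)$. Then
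\begin{align*}
\partial_e\|v\|^2=2v\cdot e+T[e,v,v],\qquad\partial_e\|w\|^2=2w\cdot e-T[e,w,w].
\end{align*}
Since $4\|Q\|^2=\|v\|^2+\|w\|^2-2m$, these identities and (\ref{dm}) give $\partial_e\|Q\|^2=-T[e,P,Q]$.

Fix $0<\theta<1$. As $\|Q\|=O(|x-y|)$, the continuous function $m-2\theta\|Q\|$ of $x$ tends to infinity at infinity and attains its minimum. Suppose that the minimum is negative. At the minimizer $Q\ne0$, so the function is differentiable there, and $\|P\|\geq\|Q\|>0$. By (\ref{polar}), its derivative in the direction $P$ is
\begin{align*}
2\|P\|^2+\theta\frac{T[P,P,Q]}{\|Q\|}\geq2(1-\theta)\|P\|^2>0,
\end{align*}
a contradiction. Hence $2\theta\|Q\|\le m$ everywhere, and we let $\theta\to1$.
\end{proof}

We can now prove (\ref{threeineq}). It is trivial if two of the points coincide, so fix $y\ne z$ and let $x$ vary. Let $P_1,Q_1$ be the vectors defined above for $y$, and $P_2,Q_2$ those for $z$. Put $m_1=m(x,y)$, $m_2=m(x,z)$, $M=m(y,z)$ and $\omega=\omega(x,y,z)$. The definitions give
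\begin{gather*}
M=\|P_1-P_2\|^2-\|Q_1-Q_2\|^2,\\
\omega=2(Q_1\cdot P_2-Q_2\cdot P_1),\qquad\partial_e\omega=2(Q_1-Q_2)\cdot e.
\end{gather*}

Consider $\Phi(x)=\omega^2/(m_1m_2M)$ on $\R^d\setminus\{y,z\}$. Since $\omega$ is an affine function of $(x,\nabla f(x))$, we have $\omega=O(|x|)$ at infinity, and $\Phi$ tends to $0$ there. By Lemma \ref{two},
\begin{align*}
|\omega|\le m_1\|P_2\|+m_2\|P_1\|,\qquad\|P_1\|^2\le m_1+m_1^2/4.
\end{align*}
As $x\to y$ we have $m_1\to0$ and $m_2\to M$, so $\limsup\Phi\le1$. The same holds as $x\to z$.

Suppose that $\Phi$ exceeds $1$ somewhere. It then attains its maximum at some $x$, where $\omega\ne0$ and the derivative of $\log\Phi$ vanishes. By (\ref{dm}), this means that
\begin{align}\label{critical}
S:=\frac{P_1}{m_1}+\frac{P_2}{m_2}=\frac2\omega(Q_1-Q_2).
\end{align}
At this point set
\begin{align*}
R=\frac{Q_1}{m_1}+\frac{Q_2}{m_2},\qquad N=\frac2\omega(P_1-P_2),\qquad\sigma=\frac1{m_1}+\frac1{m_2}.
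\end{align*}
We have three identities:
\begin{align*}
\|R\|^2&=\|S\|^2-2\sigma+\frac M{m_1m_2},\\
\|N\|^2&=\|S\|^2+\frac{4M}{\omega^2},\\
N\cdot R&=\|S\|^2-\sigma.
\end{align*}
The first follows from the definition of $S$ and $2(P_1\cdot P_2-Q_1\cdot Q_2)=m_1+m_2-M$. The second follows from (\ref{critical}) and the formula for $M$. For the third, use (\ref{critical}) and
\begin{align*}
(P_1-P_2)\cdot R-(Q_1-Q_2)\cdot S=\sigma(Q_2\cdot P_1-Q_1\cdot P_2)=-\frac{\sigma\omega}2.
\end{align*}
Insert the identities into $(N\cdot R)^2\le\|N\|^2\|R\|^2$. After cancellation, and by (\ref{critical}) and Lemma \ref{two},
\begin{align*}
\sigma^2&\le\frac M{m_1m_2}\|S\|^2+\frac{4M}{\omega^2}\|R\|^2
=\frac{4M}{\omega^2}\left(\frac{\|Q_1-Q_2\|^2}{m_1m_2}+\|R\|^2\right)\\
&=\frac{4M\sigma}{\omega^2}\left(\frac{\|Q_1\|^2}{m_1}+\frac{\|Q_2\|^2}{m_2}\right)
\le\frac{M\sigma(m_1+m_2)}{\omega^2}=\frac{\sigma^2}{\Phi(x)}.
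\end{align*}
Thus $\Phi(x)\le1$, a contradiction. This proves Theorem \ref{three}.\qed

\subsection{Proofs of Theorems \ref{main} and \ref{trace}}

The three terms of (\ref{third}) come from cycles with one, two and three distinct indices. The first is bounded by assumption. For the other two we apply Theorem \ref{three} to a point and its reflections.

\begin{lemma}\label{coefficients}
Let $f$ be symmetric and self-concordant. At any $z=(x,u)\in\Omega$ for which the $x_i$ are distinct,
\begin{align*}
a_{ij}\geq0,\qquad|\partial_ha_{ij}|\le2a_{ij}\|h\|_z,\qquad c_{ijk}^2\le8a_{ij}a_{jk}a_{ki}.
\end{align*}
\end{lemma}

\begin{proof}
Let $y=\tau_{ij}z$ and $d=x_i-x_j$. By (\ref{reflect}), $m(z,y)=2a_{ij}d^2$, so $a_{ij}\geq0$ by convexity.

Apply (\ref{threeineq}) to the points $z,y,z-th$, divide by $t^2$ and let $t\to0$. This gives
\begin{align*}
\big|D^2f(z)[h,z-y]-\langle\nabla f(z)-\nabla f(y),h\rangle\big|\le\|h\|_z\,m(z,y).
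\end{align*}
By (\ref{reflect}), the expression inside the absolute value is
\begin{align*}
d\,\partial_h(f_i-f_j)-a_{ij}d\,(h_i-h_j)=d^2\,\partial_ha_{ij}.
\end{align*}
The second claim follows.

The third claim is symmetric in $i,j,k$, so assume $x_i>x_j>x_k$. Put $y'=\tau_{jk}z$ and $d'=x_j-x_k$. Using (\ref{reflect}) and $\langle e_{ij},e_{jk}\rangle=-1$, we find $m(z,y')=2a_{jk}d'^2$ and
\begin{align*}
\omega(z,y,y')&=-(a_{ij}-a_{jk})dd'=-c_{ijk}\,dd'(d+d'),\\
m(y,y')&=2a_{ij}d^2+2a_{jk}d'^2+(a_{ij}+a_{jk})dd'\\
&\le2(a_{ij}d+a_{jk}d')(d+d')=2a_{ik}(d+d')^2.
\end{align*}
Now apply (\ref{threeineq}) to $z,y,y'$ and divide by $d^2d'^2(d+d')^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{derivatives}, $F=f^\lambda$ is $C^3$ on the open convex set $\Omega^\lambda$. It blows up at the boundary because $\lambda$ is continuous. By unitary invariance and density, it suffices to check the differential inequalities at points $Z$ as in that lemma.

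Let $G$ be the real symmetric matrix with zero diagonal and $G_{ij}=\sqrt{a_{ij}}\,|H_{ij}|$ for $i\neq j$. Put $s=\|h\|_z$ and $r=(\tr G^2)^{1/2}$. By (\ref{second}),
\begin{align*}
D^2F(Z)[W,W]=s^2+r^2.
\end{align*}
In particular $F$ is convex. Moreover
\begin{align*}
\sum_{i,j,k\ \mathrm{distinct}}G_{ij}G_{jk}G_{ki}=\tr G^3\le r^3.
\end{align*}
So (\ref{third}) and Lemma \ref{coefficients} give
\begin{align*}
|D^3F(Z)[W,W,W]|\le2(s^3+3sr^2+\kappa r^3)
\end{align*}
with $\kappa=2\sqrt2$. If $n=2$ there are no triples of distinct indices, and we may take $\kappa=0$.

Let $t\geq1$ solve $t-t^{-1}=\kappa$. Since $2sr\le ts^2+t^{-1}r^2$,
\begin{align*}
s^3+3sr^2+\kappa r^3&=s(s^2+r^2)+r(2sr+\kappa r^2)\\
&\le(s+tr)(s^2+r^2)\le\sqrt{1+t^2}\,(s^2+r^2)^{3/2}.
\end{align*}
Hence $cF$ is self-concordant for every $c\geq1+t^2$. For $\kappa=0$ this threshold is $2$. For $\kappa=2\sqrt2$ we have $t=\sqrt2+\sqrt3$, and the threshold is $6+2\sqrt6<11$.

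Finally, if $f$ is a $\vartheta$-barrier, then
\begin{align*}
(DF(Z)[W])^2=(Df(z)[h])^2\le\vartheta s^2\le\vartheta D^2F(Z)[W,W].
\end{align*}
So $cF$ is a $c\vartheta$-barrier.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sets}]
Lee and Yue \cite{LY} proved that for an open convex set $\Omega\subset\R^d$ containing no line, the universal barrier
\begin{align*}
z\mapsto\log\operatorname{vol}\{y\in\R^d:\langle y,z'-z\rangle\le1\text{ for all }z'\in\Omega\}
\end{align*}
is a $d$-barrier. It is symmetric when $\Omega$ is, so Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trace}]
Let $[x,y]$ and $[x,y,z]$ denote the divided differences of $\phi'$. In one dimension,
\begin{align*}
m(x,y)=[x,y](x-y)^2,\qquad|\omega(x,y,z)|=\big|[x,y,z](x-y)(y-z)(z-x)\big|.
\end{align*}
So Theorem \ref{three} gives
\begin{align*}
[x,y,z]^2\le[x,y]\,[y,z]\,[z,x],
\end{align*}
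first for distinct points and then, by continuity, for all points. For $f(x)=\sum_i\phi(x_i)$, formulas (\ref{second}) and (\ref{third}) become
\begin{align*}
D^2F[H,H]&=\sum_{i,j}[x_i,x_j]\,|H_{ij}|^2,\\
D^3F[H,H,H]&=2\sum_{i,j,k}[x_i,x_j,x_k]H_{ij}H_{jk}H_{ki}.
\end{align*}
Put $G_{ij}=[x_i,x_j]^{1/2}|H_{ij}|$, this time including the diagonal. Then
\begin{align*}
|D^3F[H,H,H]|\le2\tr G^3\le2(\tr G^2)^{3/2}=2(D^2F[H,H])^{3/2}.
\end{align*}
Convexity, smoothness and the boundary condition follow as for Theorem \ref{main}.
\end{proof}

\subsection{Proof of Theorem \ref{negative}}

At a point with distinct coordinates, the second term of (\ref{third}) depends only on the first two derivatives of $f$. We can therefore change the first term without affecting the second, and make both nearly extremal at once.

Fix a smooth $\chi:\R\to[0,1]$ which equals $1$ on $(-\infty,-2]$ and $0$ on $[-1,\infty)$. For $L\geq1$ let $\eta_L(x)=\chi(L^{-1}\log|x|)$, with $\eta_L(0)=1$. This smooth function on $\R^n$ equals $1$ for $|x|\le e^{-2L}$ and $0$ for $|x|\geq e^{-L}$. Its derivatives of order $j=1,2,3$ are $O(L^{-1}|x|^{-j})$. So for any cubic form $q$, as $L\to\infty$,
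\begin{align}\label{cutoff}
\|\eta_Lq\|_{C^2}\to0,\qquad D^3(\eta_Lq)=\eta_LD^3q+O(1/L)\quad\text{uniformly on }\R^n.
\end{align}

Let $\xi=(1,\ldots,1)/\sqrt n$, and write $x=t\xi+w$ with $w\perp\xi$. Consider the symmetric cubic forms
\begin{align*}
q_1(x)=t|w|^2-\frac{t^3}3,\qquad q_2(x)=\frac{t^3}3.
\end{align*}
If $h$ makes the angle $\varphi$ with $\xi$, then
\begin{align*}
D^3q_1[h,h,h]=-2|h|^3\cos3\varphi,\qquad D^3q_2[h,h,h]=2|h|^3\cos^3\varphi.
\end{align*}
Both are at most $2|h|^3$ in absolute value.

Choose $x^*$ with distinct coordinates and $|x^*|<e^{-2L}$. Choose $L'\geq L$ so large that the closed balls of radius $e^{-L'}$ about the points $\pi x^*$, where $\pi$ runs over all permutations, are disjoint and lie in $\{|x|<e^{-2L}\}$. Define the smooth symmetric function
\begin{align*}
\psi(x)=(\eta_Lq_1)(x)+\sum_\pi\big(\eta_{L'}(q_2-q_1)\big)(x-\pi x^*).
\end{align*}
It is supported in $\{|x|\le e^{-L}\}$. By (\ref{cutoff}), at each point $D^3\psi$ is within $O(1/L)$ of a convex combination of $0$, $D^3q_1$ and $D^3q_2$. Thus, as $L\to\infty$,
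\begin{align}\label{psi}
\|\psi\|_{C^2}=o(1),\qquad|D^3\psi[h,h,h]|\le(2+o(1))|h|^3.
\end{align}

At $x^*$ we have $D^3\psi[\xi,\xi,\xi]=2$, while the first two derivatives of $\psi$ agree with those of $q_1$. For $q_1$ one computes $a_{12}=2t$ and $\partial_\xi a_{12}=2$. Let $X^*=\diag(x^*)$ and $H=\diag(\xi)+(E_{12}+E_{21})/\sqrt2$, where the $E_{ij}$ are matrix units. Then $\tr H^2=2$, and Lemma \ref{derivatives} gives
\begin{align}\label{psilambda}
D^2\psi^\lambda(X^*)[H,H]=o(1),\qquad D^3\psi^\lambda(X^*)[H,H,H]=2+3\cdot2=8.
\end{align}

Now fix $\theta\in(\sqrt{c/2},1)$, and then $\nu$ with $\theta+\sqrt{2/\nu}<1$. On the cone $\{(x,u):|x|<\sqrt\nu\,u\}$ define
\begin{align*}
f_0(x,u)=-\frac\nu2\log(\nu u^2-|x|^2),\qquad f(x,u)=f_0(x,u)+\theta\psi(x/u).
\end{align*}
The function $f$ is symmetric and logarithmically homogeneous, and it blows up at the boundary. We claim that it is self-concordant for large $L$.

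The function $f_0$ is $\nu/2$ times the standard self-concordant barrier of a Lorentz cone \cite{NN}, so $|D^3f_0|\le2\sqrt{2/\nu}\,(D^2f_0)^{3/2}$ in every direction. By homogeneity, it remains to check the points $(x,1)$ with $|x|\le e^{-L}$. There, uniformly over unit directions $(h,v)$, (\ref{psi}) and the chain rule show that $D^2f$ and $D^2f_0$ both equal $|h|^2+\nu v^2+o(1)$. They also show that the third derivative of $\psi(x/u)$ is $D^3\psi(x)[h,h,h]+o(1)$. Hence $f$ is convex and
\begin{align*}
|D^3f|\le\big(2\sqrt{2/\nu}+2\theta+o(1)\big)(D^2f)^{3/2},
\end{align*}
which proves the claim. So $f$ is a $\nu$-barrier, and so is its restriction to the ball $\{u=1\}$.

The function $f_0^\lambda(X,1)=-\frac\nu2\log(\nu-\tr X^2)$ is smooth and even near $X=0$, with Hessian $H\mapsto\tr H^2$ there. Together with (\ref{psilambda}), this shows that at $(X^*,1)$, in the direction $(H,0)$,
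\begin{align*}
\frac{D^3f^\lambda}{2(D^2f^\lambda)^{3/2}}=\frac{8\theta+o(1)}{2(2+o(1))^{3/2}}\longrightarrow\sqrt2\,\theta>\sqrt c.
\end{align*}
So $cf^\lambda$ is not self-concordant for large $L$. The matrices $X^*$ and $H$ are real and the line used lies in $\{u=1\}$, so both assertions of Theorem \ref{negative} follow.\qed

\section{Discussion}\label{discussion}

\subsection{Hyperbolic polynomials}

Let $V$ be a finite-dimensional real vector space. A homogeneous polynomial $p$ of degree $n$ on $V$ is \emph{hyperbolic} in the direction $e$ if $p(e)\ne0$ and $t\mapsto p(v-te)$ has only real roots for every $v\in V$. Let $\lambda(v)\in\R^n$ list these roots in decreasing order, and define $f^\lambda$ and $\Omega^\lambda\subset V\times\R^\ell$ as before. This setting includes the eigenvalues in any Euclidean Jordan algebra. It is known that $f^\lambda$ inherits convexity from $f$ \cite{BGLS}, and that $-\log(p/p(e))$ is an $n$-barrier \cite{Guler}.

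\begin{theorem}\label{hyperbolic}
Theorems \ref{main} and \ref{trace} and Corollary \ref{sets} hold for every hyperbolic polynomial of degree $n$, with $\tr\phi$ read as $\sum_i\phi(\lambda_i)$.
\end{theorem}

\begin{proof}
We use the solution of the Lax conjecture \cite{HV,LPR}: for any $v,w\in V$ there are real symmetric $n\times n$ matrices $A$ and $B$ such that
\begin{align*}
p(re+sv+tw)=p(e)\det(rI+sA+tB)\qquad\text{for all }r,s,t\in\R.
\end{align*}
In particular $\lambda(v+tw)=\lambda(A+tB)$. So the restriction of $f^\lambda$ to any line, together with its domain, is also the restriction to a line of the matrix spectral function. Convexity and the differential inequalities therefore follow from the matrix case. The boundary condition follows from the continuity of $\lambda$.

To see that $f^\lambda$ is $C^3$, note that it is a polynomial when $f$ is a symmetric polynomial. The operator norm of $B$ is $\max_i|\lambda_i(w)|=O(|w|)$, so (\ref{apriori}) holds on $V\times\R^\ell$, with a constant depending also on $p$. The approximation argument of Lemma \ref{derivatives} now applies.
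\end{proof}

\subsection{Unitarily invariant norms}

The next corollary covers every Schatten norm and every Ky Fan norm.

\begin{corollary}
Let $\|\cdot\|$ be a unitarily invariant norm on real or complex $n\times n'$ matrices, where $n\le n'$. Then the cone $\{(X,u):\|X\|<u\}$ has an $11(2n+1)$-barrier.
\end{corollary}

\begin{proof}
Write $\|X\|=g(\sigma(X))$, where $\sigma(X)\in\R^n$ lists the singular values and $g$ is a symmetric gauge function \cite[Chapter IV]{Bhatia}. For $y\in\R^{2n}$ put
\begin{align*}
\tilde g(y)=\max_{|I|=n}g\big((\max(y_i,0))_{i\in I}\big).
\end{align*}
This function is symmetric and convex, and $\tilde g(\sigma,-\sigma)=g(\sigma)$. The symmetric open convex cone
\begin{align*}
\Omega=\{(y,u):\tilde g(y)+\tilde g(-y)<2u\}\subset\R^{2n+1}
\end{align*}
contains no line. The polynomial $p(t,X)=\det(t^2I-XX^*)$ has degree $2n$ and is hyperbolic in the direction $(1,0)$, with roots $t\pm\sigma_i(X)$. By Theorem \ref{hyperbolic}, $\Omega^\lambda$ has an $11(2n+1)$-barrier. Restrict it to $t=0$.
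\end{proof}

\subsection{Further questions}

Two quantitative problems remain.

\begin{question}
Let $c_n$ be the least number that can replace $11$ in Theorem \ref{main} for $n\times n$ matrices. We have shown that $c_2=2$, and that $2\le c_n\le6+2\sqrt6$ for $n\geq3$. What is $\sup_nc_n$?
\end{question}

\begin{question}
Theorem \ref{negative} concerns only multiples of $f^\lambda$. If $\Omega$ has a symmetric $\vartheta$-barrier, does $\Omega^\lambda$ have some other barrier with parameter exactly $\vartheta$?
\end{question}

\end{document}
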